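# A trimmed subordinator does not determine its Lévy measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge1$ we construct two different driftless subordinators whose values at time 1 have the same law once their $r$ largest jumps are deleted. Consequently Kesten's theorem, that lightly trimmed and untrimmed sums converge in distribution together, is false along subsequences, even for nonnegative summands. For large trimming, we show that the Griffin–Pruitt factorization of the limit laws is not unique either.

## 1. Background and results

Let $X$ be the value at time 1 of a driftless subordinator with Lévy measure $\Pi$, and let ${}^{(r)}X$ be $X$ minus its $r$ largest jumps. Ipsen, Maller and Resnick [7] derive limit laws for ${}^{(r)}X$ from assumptions on $\Pi$. We study the converse problem: what does a trimmed law say about the untrimmed one?

**Light trimming.** Let $S_n$ be a sum of $n$ i.i.d. variables, and let ${}^{(r)}S_n$ be the sum without its $r$ largest terms in modulus, with $r$ fixed. The subsequential limits of ${}^{(r)}S_n$ are trimmed infinitely divisible laws (Mori [10]; see also [2]).

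The converse problem goes back to Maller [9] and Mori [10], who settled it for normal limits. The best known result is due to Kesten [8]:

> Along the full sequence of integers, $({}^{(r)}S_n-b_n)/a_n$ converges in distribution if and only if $(S_n-b_n)/a_n$ does.

Fan [4, 5] proved the analogue for Lévy processes at small times. In these theorems the untrimmed limit is necessarily stable. They leave two questions about general infinitely divisible limits, to which I know of no earlier answer:

1. Does the law of ${}^{(r)}X$ determine the law of $X$?
2. Does Kesten's theorem hold along subsequences?

Both answers are negative.

**Theorem A.** *For every $r\ge1$ there are driftless subordinators with absolutely continuous Lévy measures $\Pi\ne\tilde\Pi$ such that*
$${}^{(r)}X\overset{d}{=}{}^{(r)}\tilde X .$$
*Both $\Pi(x,\infty)$ and $\tilde\Pi(x,\infty)$ are of exact order $\log(1/x)$ as $x\downarrow0$.*

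**Corollary B.** *For every $r\ge1$ there are i.i.d. nonnegative variables, integers $n_k\uparrow\infty$ and constants $a_k>0$ such that ${}^{(r)}S_{n_k}/a_k$ has a nondegenerate limit law, while no centering and scaling gives $S_{n_k}$ a nondegenerate limit law.*

All jumps are positive, so the examples cover both one-sided and modulus trimming. The next result shows that such examples need both infinitely many small jumps and arbitrarily large jumps.

**Proposition C.** *Suppose two driftless subordinators satisfy ${}^{(r)}X\overset d={}^{(r)}\tilde X$. If one Lévy measure is finite, or if both have bounded support, then $\Pi=\tilde\Pi$.*

**Large trimming.** Now remove growing numbers, of order $o(n)$, of the largest and smallest terms. Griffin and Pruitt [6] (see also [3]) showed that the subsequential limits are the laws of
$$aN_0+f(N_1)-g(N_2)+b,$$
where the $N_i$ are independent standard normal and $f,g$ are nondecreasing and convex. They gave sufficient conditions for partial attraction, whose necessity was left conditional on a unique factorization result.

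Linear parts of $f$ and $g$ can be absorbed into $aN_0$, so we normalize by $f'(-\infty)=g'(-\infty)=0$. Even then the representation is not unique.

**Theorem D.** *There are increasing convex functions $f,g$, with $f'(-\infty)=g'(-\infty)=0$ and $f-g$ nonconstant, such that*
$$f(N_1)-g(N_2)\overset d=g(N_1)-f(N_2).$$

**Idea of the proof of Theorem A.** We allow Lévy measures to have mass at $+\infty$. Given two such measures, we move part of this mass to finite positions while keeping the difference of their trimmed laws exactly fixed.

Inserting a narrow bump of mass $M$ forces an oscillating correction, about $e^M$ times larger than the previous difference of the means. A second, small bump converts this oscillation into a new difference of means. So a discrepancy can be carried from one scale to a much larger one.

Starting at finer and finer scales produces, in the limit, different Lévy measures with equal trimmed laws. Finally we remove the remaining mass at infinity.

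## 2. Modifications that preserve the difference of trimmed laws

Fix $r\ge1$. Constants $C$ depend only on $r$. Put
$$\omega(u)=\frac{u^r}{r!},\qquad G(u)=\frac{u^{r+1}}{(r+1)!},\qquad e_j(u)=\sum_{i=0}^j\frac{u^i}{i!}.$$
Fix also a smooth probability density $\beta$ with compact support in $(0,1)$.

An *extended measure* is $\Pi=\nu(x)\,dx+c\,\delta_\infty$ on $(0,\infty]$, with $\nu\ge0$, $\int(1\wedge x)\nu<\infty$ and $0\le c<\infty$. Take a Poisson process with intensity $\Pi$, delete its $r$ largest points, and sum the rest. Let $T(\Pi)$ be the restriction to $[0,\infty)$ of the law of this sum. Its total mass is $e^{-c}e_r(c)$, which is strictly decreasing in $c$.

We identify integrable functions on $[0,\infty)$ with signed measures and write $\exp(\mu)=\sum_{n\ge0}\mu^{*n}/n!$. For a parameter $\theta\in(0,1]$, set
$$\|\mu\|=\int e^{\theta x}|\mu|(dx),\qquad \|f\|_*=\|f\|+\operatorname*{ess\,sup}_x e^{\theta x}|f(x)|.$$
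Then $\|\mu*\mu'\|\le\|\mu\|\|\mu'\|$ and $\|\mu*f\|_*\le\|\mu\|\|f\|_*$. If $|\mu|,|\mu'|\le W$, then termwise comparison gives
$$|\exp\mu|\le\exp W,\qquad |\exp\mu-\exp\mu'|\le|\mu-\mu'|*\exp W. \tag{1}$$

For a function $p\ge0$ with $\int p\le\lambda$, define its *rank function* $u$, its *weighted density* $g$, and a further density $S_\lambda(p)$ by
$$u(x)=\lambda-\int_0^xp,\qquad g=p\,\omega(u),\qquad S_\lambda(p)=\int g(x)\,\delta_x*\exp(p1_{(0,x)})\,dx .$$
The following facts are immediate.

* **(S1)** If $p$ is supported in $[\ell,\infty)$, so is $S_\lambda(p)$, and $S_\lambda(p)=g$ on $[\ell,2\ell)$.
* **(S2)** If $p_1$ is supported to the left of $p_2$, then
$$S_\lambda(p_1+p_2)=S_\lambda(p_1)+\exp(p_1)*S_{\lambda-\int p_1}(p_2).$$
* **(S3)** We have $G(u(x))=G(\lambda)-\int_0^xg$. Hence every $g\ge0$ with $\int g<G(\lambda)$ is the weighted density of a unique $p=g/\omega(u)$, which we denote by $Q_\lambda(g)$.

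**Lemma 1 (replacement).** *Let $\Pi,\tilde\Pi$ be extended measures with equal masses at infinity and $\nu-\tilde\nu\in L^1$. Put $\lambda=\Pi[1,\infty]$ and $p=\nu1_{[1,\infty)}$, and define $\tilde\lambda,\tilde p$ likewise. Set*
$$d=(\nu-\tilde\nu)1_{(0,1)},\qquad E=e^{\tilde\lambda-\lambda-\int d}\exp(d),\qquad \rho=E*S_\lambda(p)-S_{\tilde\lambda}(\tilde p).$$
*Suppose $q,\tilde q\ge0$ are supported in $[1,\infty)$, have masses at most $\lambda,\tilde\lambda$, and satisfy*
$$E*S_\lambda(q)-S_{\tilde\lambda}(\tilde q)=\rho. \tag{2}$$
*Replace $p,\tilde p$ by $q,\tilde q$, adjusting the masses at infinity to preserve $\lambda,\tilde\lambda$. Then $T(\Pi)-T(\tilde\Pi)$ is unchanged, and the new masses at infinity are equal.*

*Proof.* Let $P$ be the law of the sum of the points in $(0,1)$. We claim that
$$T(\Pi)=T(\nu1_{(0,1)}+\lambda\delta_\infty)+e^{-\lambda}P*S_\lambda(p). \tag{3}$$
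The first term accounts for configurations with at most $r$ points in $[1,\infty]$, all of which are deleted.

For the other configurations, condition on the $(r+1)$-th largest point, as in the standard representations of trimmed processes [1]. At $x\ge1$ it has density $e^{-u(x)}g(x)$. Given its value $x$, the sum of the smaller points has law $e^{u(x)-\lambda}P*\exp(p1_{(0,x)})$. This proves (3).

Laplace transforms give $e^{-\lambda}P=e^{-\tilde\lambda}\tilde P*E$. So $T(\Pi)-T(\tilde\Pi)$ depends on $p,\tilde p$ only through $\rho$. Its total mass remains zero, which gives the last assertion. ∎

We solve (2) by adding the positive part of a correction to one weighted density and its negative part to the other. Positivity is then automatic.

**Lemma 2 (correction).** *There is $\kappa=\kappa(r)>0$ with the following property. Let $0<\lambda/2\le\tilde\lambda\le2\lambda$, let $E$ be a signed measure on $[0,\infty)$, and let $g_0\ge0$ and $\rho$ be functions supported in $[\ell,\infty)$. Assume*
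$$\eta:=\|E-\delta_0\|\le\kappa,\qquad \alpha:=\frac{\|g_0\|_*+\|\rho\|_*}{\omega(\lambda)}\le\kappa\min(1,\lambda).$$
*Then there is $h$ supported in $[\ell,\infty)$ such that $q=Q_\lambda(g_0+h^+)$ and $\tilde q=Q_{\tilde\lambda}(g_0+h^-)$ satisfy (2), and*
$$\|h-\rho\|_*\le C\Big\{(\eta+\alpha)\|\rho\|_*+\|(E-\delta_0)*g_0\|_*+\alpha^2\omega(\lambda)\Big(\eta+\frac{|\lambda-\tilde\lambda|}{\lambda}\Big)\Big\}. \tag{4}$$

*Proof.* Consider $g,\tilde g\ge0$ with $\|g\|_*,\|\tilde g\|_*\le3\alpha\omega(\lambda)$. For small $\kappa$, (S3) shows that the corresponding rank functions lie in $[\lambda/4,2\lambda]$ and differ by at most $C(\|g-\tilde g\|/\omega(\lambda)+|\lambda-\tilde\lambda|)$. Thus $Q_\lambda(g)$ and $Q_{\tilde\lambda}(\tilde g)$ have norm at most $C\alpha$, and
$$\|Q_\lambda(g)-Q_{\tilde\lambda}(\tilde g)\|_*\le C\Big(\frac{\|g-\tilde g\|_*}{\omega(\lambda)}+\alpha\frac{|\lambda-\tilde\lambda|}\lambda\Big). \tag{5}$$

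Put $R_\lambda(g)=S_\lambda(Q_\lambda(g))-g$. By (1) and (5), we have $\|R_\lambda(g)\|_*\le C\alpha^2\omega(\lambda)$ and
$$\|R_\lambda(g)-R_{\tilde\lambda}(\tilde g)\|_*\le C\alpha\|g-\tilde g\|_*+C\alpha^2\omega(\lambda)|\lambda-\tilde\lambda|/\lambda .$$

With $g=g_0+h^+$ and $\tilde g=g_0+h^-$, equation (2) becomes
$$h=\Psi(h):=\rho-(E-\delta_0)*g-E*R_\lambda(g)+R_{\tilde\lambda}(\tilde g).$$
The maps $h\mapsto h^\pm$ are 1-Lipschitz. So for small $\kappa$, $\Psi$ maps the ball $\|h\|_*\le2\alpha\omega(\lambda)$ into itself, with Lipschitz constant $C(\eta+\alpha)\le1/2$.

Its fixed point satisfies $\|h-\Psi(0)\|_*\le C(\eta+\alpha)\|\Psi(0)\|_*$. The last two terms in (4) bound $\|\Psi(0)-\rho\|_*$. Together these give (4). ∎

## 3. Carrying a discrepancy to a larger scale

Let $B\ge r$ be a large constant, to be fixed below. A pair of finite extended measures is *good at level $c$* if both have mass $c$ at infinity and the following hold.

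* **(G1)** $\int|\nu-\tilde\nu|\le c^{-B}$ and $\int x^2|\nu-\tilde\nu|\le1$.
* **(G2)** $\left|\int x(\nu-\tilde\nu)\right|\ge c^{-4B}$.
* **(G3)** $\nu(x)+\tilde\nu(x)\le e^{-x/(2c)}$ for almost every $x\ge2$.
* **(G4)** The signed measure $\sigma=T(\Pi)-T(\tilde\Pi)$ satisfies $\left|\int x\,\sigma(dx)\right|\le e^{-c}$.

**Proposition 3.** *There are $B$ and $c_*$, depending only on $r$, with the following property. Given a good pair at level $2M\ge c_*$, one can divide all jumps by some $L\in[e^{0.9M},e^{1.1M}]$ and then make a replacement as in Lemma 1, so as to obtain a good pair at a level $c_1\in[M-1,M+1]$. On $[1,\infty)$ the new densities are bounded by $CM^2$ and have masses in $[M-1,M+1]$.*

*Proof.* Set
$$\theta=1/M,\qquad \tau=M^{-B},\qquad s=\tau^2e^{-M},\qquad \varepsilon=e^{-3M/2}.$$
Write $U\lesssim V$ if $U\le M^KV$ for all large $M$, where **$K$ depends on $r$ but not on $B$**. The threshold for $M$ may depend on $B$. Write $O^*(V)$ for a number whose modulus is $\lesssim V$, or a function whose norm $\|\cdot\|_*$ is $\lesssim V$.

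Only finitely many exponents $K$ occur. We choose $B$ to exceed $2K+1$ for all of them, and then choose $c_*$ large.

### Step 1. Rescaling

By symmetry, assume $m=\int x(\nu-\tilde\nu)>0$. By (G1), (G2) and Cauchy–Schwarz, $(2M)^{-4B}\le m\le1$. Divide all jumps by $L=m/s$, which lies in the stated range. After rescaling,
$$\int|\nu-\tilde\nu|\le\tau,\qquad\int x(\nu-\tilde\nu)=s,\qquad\int x^2|\nu-\tilde\nu|\le\varepsilon,$$
and both densities are at most $Le^{-Lx/(4M)}$ on $[1,\infty)$.

In the notation of Lemma 1, it follows that
$$\|p\|_*,\|\tilde p\|_*\le\varepsilon,\qquad \lambda,\tilde\lambda=2M+O(\varepsilon),\qquad \|E-\delta_0\|\le C\tau,\qquad \rho=O^*(\varepsilon).$$
The measure $E$ has mass $e^{\tilde\lambda-\lambda}=1+O(\varepsilon)$ and first moment $e^{\tilde\lambda-\lambda}\int xd=s+O(\varepsilon)$. By (1),
$$\int x^2e^{\theta x}|E|(dx)\le C\Big(\int x^2|d|+\Big(\int x|d|\Big)^2\Big)\le C\varepsilon .$$
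Let $f$ be smooth on $\mathbb R$ and vanish on $(-\infty,1]$. Taylor's formula $\delta_x*f=f-xf'+\int_0^x(x-t)\,\delta_t*f''\,dt$ now gives
$$\|(E-\delta_s)*f\|_*\le C\varepsilon\sum_{j=0}^2\|f^{(j)}\|_*,\qquad \|(\delta_s-\delta_0)*f\|_*\le Cs\|f'\|_*. \tag{6}$$

### Step 2. The large bump

Put
$$b(x)=M^2\beta(M(x-1)),\qquad b_s=\delta_s*b,\qquad g_b(x)=b(x)\,\omega\Big(2M-\int_0^xb\Big).$$
The function $b$ has mass $M$, is supported in $[1,1+1/M]$, and satisfies $\|b\|\le M+2$. The functions $b,g_b$ and their first two derivatives are $O^*(1)$.

By (6) and the contraction principle, the equation
$$h_1=1_{[1,2)}\big(\rho-(E-\delta_s)*g_b-(E-\delta_0)*h_1^+\big)$$
has a solution $h_1=O^*(\varepsilon)$. Define
$$q_1=Q_\lambda(g_b+h_1^+),\qquad\tilde q_1=Q_{\tilde\lambda}(\delta_s*g_b+h_1^-).$$
By (S1), these densities satisfy (2) on $[1,2)$. By (S3), their rank functions are within $O^*(\varepsilon)$ of those of $b$ and $b_s$, which lie in $[M,2M]$. Hence
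$$q_1=b+O^*(\varepsilon),\qquad\tilde q_1=b_s+O^*(\varepsilon)=b+O^*(s). \tag{7}$$
The remaining masses $\lambda_1=\lambda-\int q_1$ and $\tilde\lambda_1=\tilde\lambda-\int\tilde q_1$ are both $M+O^*(\varepsilon)$.

We seek $q=q_1+q_2$ and $\tilde q=\tilde q_1+\tilde q_2$, with $q_2,\tilde q_2$ supported in $[2,\infty)$. By (S2), equation (2) is equivalent to
$$E_1*S_{\lambda_1}(q_2)-S_{\tilde\lambda_1}(\tilde q_2)=\rho_1, \tag{8}$$
where
$$E_1=E*\exp(q_1-\tilde q_1),\qquad\rho_1=\exp(-\tilde q_1)*\big(\rho-E*S_\lambda(q_1)+S_{\tilde\lambda}(\tilde q_1)\big).$$
Here $\|E_1-E\|\lesssim s$, and $\rho_1$ is supported in $[2,\infty)$.

### Step 3. Amplification by $e^M$

We prove
$$\|\rho_1\|_*\lesssim\tau^2,\qquad\Big|\int e^{i\pi x}\rho_1(x)\,dx\Big|\ge\tau^2. \tag{9}$$

For $f\ge0$ on $[1,2)$, with weighted density $g$ relative to a total mass $a$, define
$$A_a(f)=\exp(-b)*S_a(f)=\int g(x)\,\delta_x*\exp(f1_{(0,x)}-b)\,dx.$$
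Suppose $f,\tilde f$ are within distance 1 of $b$ in $\|\cdot\|_*$, and $a,\tilde a$ are within 1 of $2M$. Apply (1) with $W=b+|f-b|+|\tilde f-b|$. Since $\|W\|\le M+4$, we get
$$\|A_a(f)\|_*\lesssim e^M,\qquad\|A_a(f)-A_{\tilde a}(\tilde f)\|_*\lesssim e^M\big(\|f-\tilde f\|_*+|a-\tilde a|\big). \tag{10}$$

We also need, for $A=A_{2M}(b)$,
$$\|A^{(j)}\|_*\lesssim e^M\qquad(j\le2). \tag{11}$$
Expanding the exponential gives $A=\sum_{n\ge1}(-1)^{n-1}f_n/n!$. Here $f_n$ is the image, under $(x_1,\dots,x_n)\mapsto\sum x_i$, of the density
$$F_n(x_1,\dots,x_n)=\omega\Big(2M-\int_0^{\min x_i}b\Big)\prod_{i=1}^nb(x_i).$$
Translating every coordinate by $t/n$ translates the sum by $t$ and the minimum by $t/n$. So $F_n$ is smooth in the direction $(1/n,\dots,1/n)$, and $f_n^{(j)}$ is the image of its $j$-th derivative in that direction.

For $j\le2$, the product rule bounds this derivative by $M^K$ times an average of products $\prod b_i(x_i)$. Each $b_i$ is either $b$ or $1_{[1,2]}$, and $K$ does not depend on $n$. Thus $\|f_n^{(j)}\|_*\lesssim(M+2)^n$ uniformly in $n$, which proves (11).

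Now write
$$\rho_1=\exp(b-\tilde q_1)*\big(\exp(-b)*\rho-E*A_\lambda(q_1)+A_{\tilde\lambda}(\tilde q_1)\big).$$
Let $v=A_{2M}(b_s)-\delta_s*A$. Then (6), (7), (10) and (11) give
$$\|v\|_*\lesssim se^M=\tau^2,\qquad\rho_1=v+O^*(e^{-M/2}). \tag{12}$$
This proves the upper bound in (9).

For the lower bound, put $Z(x)=\int_0^xe^{i\pi y}b(y)\,dy$. Directly from the definition of $S_{2M}$,
$$\begin{aligned}\int e^{i\pi x}v(x)\,dx&=e^{i\pi s-Z(\infty)}\int g_b(x)e^{i\pi x}\big(e^{e^{i\pi s}Z(x)}-e^{Z(x)}\big)\,dx\\&=e^{i\pi s-Z(\infty)}\big(i\pi sI+O^*(s^2)\big),\end{aligned}$$
where $I=\int g_b(x)e^{i\pi x}Z(x)e^{Z(x)}dx$. The second line uses $|Z|\le M$ and $\operatorname{Re}Z\le0$.

On the support of $b$ we have $|e^{i\pi x}+1|\le\pi/M$. With $t=\int_0^xb$, this gives $|Z(x)+t|\le\pi t/M$. Changing variables to $t$ and using dominated convergence,
$$\frac I{\omega(2M)}\longrightarrow\int_0^\infty te^{-t}\,dt=1\qquad(M\to\infty).$$
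Also $|e^{-Z(\infty)}|\ge e^{M-\pi}$. Since $\omega(2M)\to\infty$, we get $|\int e^{i\pi x}v|\ge2\tau^2$ for large $M$. Together with (12), this proves (9).

### Step 4. The small bump

Let $J(z)=\int(z-x)^+\rho_1(x)\,dx$. Then $J=0$ on $(-\infty,2]$, $J''=\rho_1$, and $|J'|\lesssim\tau^2$.

Choose $K$ with $\|\rho_1\|\le M^K\tau^2$, and put $z_*=(K+1)M\log M$. Then $\int_{z_*}^\infty|\rho_1|\le\tau^2/M$. Use the cutoff $\chi(x)=\int_{x-z_*}^\infty\beta$. By (9) and two integrations by parts,
$$\frac{\tau^2}2\le\Big|\int\rho_1\chi e^{i\pi x}dx\Big|=\Big|\int J\,(\chi e^{i\pi x})''dx\Big|\le Cz_*\max_{[2,z_*+1]}|J|.$$

By the bound on $J'$, there is therefore an interval in $[2,z_*+2]$, of length $M^{-K'}$, on which $J$ has constant sign and $\tau^2\lesssim|J|$. The exponent $K'$ does not depend on $B$. Rescale $\beta$ to a probability density $\varphi$ on this interval. Since $e^{\theta z_*}\lesssim1$,
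$$\sum_{j=0}^2\|\varphi^{(j)}\|_*\lesssim1,\qquad\tau^2\lesssim\Big|\int J\varphi\Big|. \tag{13}$$

Apply Lemma 2 to (8), with $\ell=2$ and $g_0=\tau\omega(M)\varphi$. Here $\eta,\alpha\lesssim\tau$, and (6) gives $\|(E_1-\delta_0)*g_0\|_*\lesssim s$. We obtain a solution
$$q_2=Q_{\lambda_1}(g_0+h^+),\qquad\tilde q_2=Q_{\tilde\lambda_1}(g_0+h^-),\qquad h=\rho_1+O^*(\tau^3). \tag{14}$$
The rank functions take values $M+O^*(\tau)$, so
$$q_2,\ \tilde q_2=\tau\varphi+O^*(\tau^2). \tag{15}$$

Make the replacement of Lemma 1. From now on $\nu,\tilde\nu,\sigma$ refer to the new pair. Its common mass at infinity is $c_1=M+O^*(\tau)$.

By (7) and (15),
$$\int|\nu-\tilde\nu|\le(2M)^{-B}+O^*(\tau^2)\le c_1^{-B},\qquad\int x^2|\nu-\tilde\nu|\le\varepsilon+O^*(\tau^2)\le1.$$
This is (G1). The same estimates give (G3) and the stated bounds on densities and masses. Since $\sigma$ has only been rescaled, $|\int x\,\sigma(dx)|\le e^{-2M}$, which gives (G4).

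### Step 5. The new difference of means

It remains to prove (G2). Put $w(y)=\int_y^\infty\nu$, define $\tilde w$ likewise, and let $D=w-\tilde w$. The new difference of means is $m_1=\int_0^\infty D$.

Let $N_{c_1}$ and $N'_t$ be independent Poisson variables with means $c_1$ and $t$, and define
$$\Lambda(t)=e^{c_1}\,\mathbb E\big[(N_{c_1}+N'_t-r)^+;\ N_{c_1}\le r\big].$$
A sum of positive points is the integral over $y$ of the number of points exceeding $y$. Therefore
$$e^{c_1}\int x\,\sigma(dx)=\int_0^\infty\big(\Lambda(w(y))-\Lambda(\tilde w(y))\big)\,dy. \tag{16}$$
The left side is $O(e^{-M})$. Differentiating the Poisson expectation gives
$$\Lambda'(t)=e^{c_1}\,\mathbb P(N_{c_1}\le r\le N_{c_1}+N'_t)=e_r(c_1)-e^{-t}e_{r-1}(c_1+t).$$
Thus $0\le\Lambda'\lesssim1$, and
$$\Lambda'(t)=\omega(c_1)+\omega'(c_1)t+O^*(t^2)\qquad(0\le t\le1). \tag{17}$$

For $y<1$ we have $D(y)=\lambda-\tilde\lambda+\int_y^1d$, and $\int x|d|\le\varepsilon^{1/2}$. On $[1,2)$ we have $|D|\lesssim s$ by (7). Hence $\int_0^2|D|\lesssim e^{-M/2}$.

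For $y\ge2$, put $H(y)=\int_y^\infty h$ and $\bar\varphi(y)=\int_y^\infty\varphi$. By (S3) and the equality of the masses at infinity,
$$G(c_1+w(y))-G(c_1+\tilde w(y))=H(y).$$
Using (15), we have uniformly in $y\ge2$
$$D(y)=\frac{H(y)}{\omega(M)}\big(1+O^*(\tau)\big),\qquad w(y),\ \tilde w(y)=\tau\bar\varphi(y)+O^*(\tau^2).$$
Moreover $\int_2^\infty|H|\le M\|h\|\lesssim\tau^2$. Inserting these estimates and (17) into (16), and using the mean value theorem, gives
$$\omega(c_1)m_1+\frac{\omega'(c_1)}{\omega(M)}\,\tau\int_2^\infty H\bar\varphi=O^*(\tau^4). \tag{18}$$

Finally, $H(2)=G(\lambda_1)-G(\tilde\lambda_1)=O^*(\varepsilon)$. By Fubini's theorem and (14),
$$\int_2^\infty H\bar\varphi=\int\varphi(z)\Big((z-2)H(2)-\int(z-x)^+h(x)\,dx\Big)dz=-\int J\varphi+O^*(\tau^3).$$
Now (13) and (18) yield $|m_1|\ge M^{-K}\tau^3-M^K\tau^4$, with $K$ independent of $B$. For $B>2K+1$ and large $M$, this exceeds $c_1^{-4B}$. This proves (G2). ∎

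## 4. Proof of Theorem A

### 4.1 Equal trimmed laws, with mass at infinity

For large $n$, start with
$$\nu=n^{-2B}1_{(0,1)},\qquad\tilde\nu=0,$$
and mass $n$ at infinity. This pair is good at level $n$. In particular, (G4) holds because $0\le\int x\,\sigma(dx)\le e^{-n}e_r(n)n^{-2B}$. The total variation of $\sigma$ is at most $2e^{-n}e_r(n)$.

Apply Proposition 3 repeatedly until the level first falls below $c_*$. Call the result $(\Pi_n,\tilde\Pi_n)$. Each application only rescales $\sigma$, so
$$T(\Pi_n)-T(\tilde\Pi_n)\to0\quad\text{in total variation}. \tag{19}$$

Number the applications backwards, $k=1,\dots,k_n$, with parameters $M_k,L_k$. Then $k_n\to\infty$, $c_*/2\le M_1\le c_*+1$, and $|M_{k+1}-2M_k|\le1$. Hence $M_k\asymp2^k$, uniformly in $n$.

Put $x_0=\infty$, $x_1=1$ and $x_{k+1}=x_k/L_k$, so that $\log(1/x_k)\asymp2^k$ for $k\ge2$. In the final coordinates, application $k$ determines both densities on $[x_k,x_{k-1})$. There they are bounded by $CM_k^2/x_k$ and have mass $M_k+O(1)$. The mass below $x_{k_n}$ is at most 1.

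Consequently both sequences of densities have the following properties, with constants independent of $n$.

* On each compact subset of $(0,\infty)$ they are bounded for large $n$.
* On $[2,\infty)$ they are at most $e^{-x/(2c_*)}$.
* Their mass on $(x,\infty)$ is $O(\log(1/x))$ for $x\le1/2$, and is of exactly this order for $x_{k_n}\le x\le1/2$.

Pass to a subsequence along which the levels converge to some $c\ge c_*/2-1$ and both densities converge weak-* on compact subsets of $(0,\infty)$. Call the limits $\Pi,\tilde\Pi$.

The bounds above make the first moments near $0$ and near $\infty$ uniformly small. So the first moments converge. The trimmed laws converge weakly as well: the Poisson processes restricted to $[\delta,\infty]$ converge, and the points below $\delta$ change a trimmed sum by at most their total.

By (19), (G1) and (G2),
$$T(\Pi)=T(\tilde\Pi),\qquad\nu\ne\tilde\nu,\qquad\int|\nu-\tilde\nu|\le c^{-B}. \tag{20}$$
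Both densities decay exponentially, and both tails are of order $\log(1/x)$ at $0$. By increasing $c_*$ we can make $c^{-B}$ as small as we wish.

### 4.2 Removing the mass at infinity

**Lemma 4.** *There are $\kappa_1\in(0,1/4)$ and $C_1$, depending only on $r$, with the following property. Suppose two extended measures have the same mass $c>0$ at infinity, exponentially decaying densities, and $\int|\nu-\tilde\nu|\le\kappa_1$. Let $0<t\le\kappa_1\min(1,c)$. For every sufficiently large $L$, the measures can be changed on $[L,\infty]$ so that:*

* *their masses on $[L,\infty]$ and the difference $T(\Pi)-T(\tilde\Pi)$ are unchanged;*
* *the densities still decay exponentially;*
* *the common mass at infinity becomes some $c'\in[c-2t,c-t/2]$;*
* *$\int|\nu-\tilde\nu|$ increases by at most $C_1t^2$.*

*Proof.* Divide all jumps by $L$, take $\theta=1$, and use the notation of Lemma 1. As $L\to\infty$,
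$$\lambda,\tilde\lambda\to c,\qquad\|\rho\|_*\to0,\qquad\|E-\delta_0\|\le C\kappa_1+o(1).$$
Dominated convergence gives $\int x|d|\to0$, and hence $\int xe^x|E|(dx)\to0$. The mass of $E$ tends to 1. So $\|(E-\delta_0)*g_0\|_*\to0$ for the smooth function $g_0(x)=t\omega(c)\beta(x-1)$.

For small $\kappa_1$ and large $L$, Lemma 2 applies with $\alpha\le Ct$, and gives $\|h\|_*\le Ct^2\omega(c)$. By (5), $\|q-\tilde q\|_*\le Ct^2$. By (S3),
$$G(\lambda)-G(c')=t\omega(c)(1+O(t)),$$
so $c-c'=t(1+O(\kappa_1))+o(1)$. Apply Lemma 1 and undo the rescaling. ∎

Start from the pair (20), with $c^{-B}\le\kappa_1/2$. Choose $0<\kappa_2\le\kappa_1$ so that $C_1\kappa_2^2\sum j^{-2}\le\kappa_1/2$. Apply Lemma 4 successively with
$$t_j=\kappa_2\min(1,c^{(j)})/j,$$
where $c^{(j)}$ is the mass at infinity before step $j$. The hypotheses of the lemma persist. Since $\sum1/j=\infty$, we have $c^{(j)}\downarrow0$.

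Choose the cut points $L^{(j)}\uparrow\infty$ so large that both measures have mass at most $2c^{(j)}$ on $[L^{(j)},\infty]$. Take $L^{(1)}>1$ so large that $\nu\ne\tilde\nu$ on $(0,L^{(1)})$.

The densities stabilize on every bounded interval, and their limits define two different Lévy measures on $(0,\infty)$. Because $c^{(j)}\to0$, no mass escapes: the limiting mass of $[L^{(j)},\infty)$ equals the mass of $[L^{(j)},\infty]$ at step $j$.

By (3), rescaled, the restriction of $T(\Pi)$ to $[0,L)$ depends only on $\Pi|_{(0,L)}$ and $\Pi[L,\infty]$. So the two limiting trimmed laws agree on every $[0,L^{(j)})$, and hence everywhere. The densities near $0$ have not changed. Theorem A is proved. ∎

## 5. Proof of Corollary B

We use Doeblin's classical device of superposing widely separated scales. Take $\Pi,\tilde\Pi$ from Theorem A. For $k\ge2$, let $\mu_k$ be the restriction to $[1/k,k]$ of $\Pi$ if $k$ is even, and of $\tilde\Pi$ if $k$ is odd. Let $m_k$ be its mass.

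Choose $n_k$ increasing so fast that
$$\sum_k\frac{m_k}{n_k}\le1,\qquad\frac{m_k^2}{n_k}\to0,\qquad n_k\sum_{j>k}\frac{m_j}{n_j}\to0.$$
Then choose increasing $a_k$ with $kn_ka_{k-1}/a_k\to0$. A summand has *type $k$* with probability $m_k/n_k$, in which case it equals $a_k$ times a sample from $\mu_k/m_k$. With the remaining probability it equals zero.

Among $n_k$ summands, with probability tending to one none has type greater than $k$. Those of smaller type sum to at most $kn_ka_{k-1}=o(a_k)$. Those of type $k$, divided by $a_k$, form a point process within total variation distance $m_k^2/n_k$ of a Poisson process with intensity $\mu_k$.

Hence $(S_{n_k},{}^{(r)}S_{n_k})/a_k$ converges in law to $(X,{}^{(r)}X)$ along even $k$, and to $(\tilde X,{}^{(r)}\tilde X)$ along odd $k$. The trimmed sums therefore converge along all $k$. The limit is nondegenerate, since it is almost surely positive and takes arbitrarily small values.

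Suppose some normalization of $S_{n_k}$ had a nondegenerate limit. Convergence of types would give $\tilde X\overset d=aX+b$ with $a>0$. Then $\tilde\Pi$ is the image of $\Pi$ under multiplication by $a$, so
$${}^{(r)}X\overset d={}^{(r)}\tilde X\overset d=a\,{}^{(r)}X.$$
This forces $a=1$ and $\Pi=\tilde\Pi$, a contradiction. ∎

## 6. Proof of Proposition C

**Finite Lévy measure.** If the total mass is $\lambda$, then $\mathbb P({}^{(r)}X=0)=e^{-\lambda}e_r(\lambda)$, interpreted as zero when $\lambda=\infty$. So both measures have the same finite mass $\lambda$.

Let $\Pi_t=t\Pi+(1-t)\tilde\Pi$ and $D(y)=(\Pi-\tilde\Pi)(y,\infty)$. Under intensity $\Pi_t$, let $V$ be the trimmed sum and $\Delta$ the $r$-th largest point, taken to be zero if it does not exist. Adding a point $y$ increases $V$ by $y\wedge\Delta$. Differentiating the Poisson series gives, for smooth compactly supported $f$,
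$$\frac d{dt}\mathbb E_tf(V)=\int_0^\infty D(y)\,\mathbb E_t[f'(V+y);\ \Delta>y]\,dy.$$
Integrating in $t$ and using the equality of the trimmed laws, we find that for almost every $x>0$
$$\int_0^1\mathbb E_t[D(x-V);\ 0<x-V<\Delta]\,dt=0. \tag{21}$$

Suppose $D\not\equiv0$, and let $x_0$ be the infimum of its support. For $x\in(x_0,x_0+\delta)$, the event $\{V=0\}$ contributes to (21) the amount
$$D(x)\int_0^1e^{-\lambda}\omega(\Pi_t(x,\infty))\,dt.$$
The integral here stays bounded away from zero as $\delta\downarrow0$. The remaining contribution has modulus at most
$$\sup_{(x_0,x_0+\delta)}|D|\cdot\int_0^1\mathbb P_t(0<V\le\delta)\,dt,$$
and the last factor tends to zero. Since $D$ is right-continuous, it must vanish on $(x_0,x_0+\delta)$ for small $\delta$. This is a contradiction.

**Bounded supports.** If all jumps are at most $a$, then $X-ra\le{}^{(r)}X\le X$, and similarly for $\tilde X$. The function
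$$F(z)=\int(e^{zx}-1)(\Pi-\tilde\Pi)(dx)$$
is the difference of the two cumulant generating functions, so $|F(z)|\le ra|z|$ for real $z$.

The function $F(z)/z$ is entire of exponential type and is also bounded on the imaginary axis. By the Phragmén–Lindelöf theorem in each quadrant, it is bounded, and hence constant. It tends to zero as $z\to-\infty$. So $F=0$ and $\Pi=\tilde\Pi$. ∎

## 7. Proof of Theorem D

Let $\Phi$ be the distribution function of a standard normal variable $N$. Put
$$k=\Phi'/\Phi,\qquad\ell(z)=-\log\Phi(z)=\int_z^\infty k,\qquad f=-\log\ell.$$
Then $Y=f(N)$ has the Gumbel distribution function $e^{-e^{-x}}$.

Write $V(z)=\operatorname{Var}(N\mid N\le z)$. We have $k'=V-1$ and $(\log k)''=-V$. Differentiating $1/f'(z)=\int_0^\infty k(z+t)/k(z)\,dt$ gives
$$\frac{f''}{(f')^2}(z)=1+\frac{\ell k'}{k^2}(z)=\int_0^\infty\frac{k(z+t)}{k(z)}\int_z^{z+t}V(y)\,dy\,dt>0.$$

As $z\to-\infty$ we have $k\sim|z|$, $k'\to-1$ and $\ell\sim z^2/2$. So the displayed quantity tends to $1/2$, and $f'=k/\ell\to0$. As $z\to+\infty$, restricting the integral to $t\le1/z$ bounds it below by a constant times $z^{-2}$, while $e^{-f}=\ell$ decays faster than this. Hence, for some $\gamma>0$,
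$$f''/(f')^2\ge\gamma\min(1,e^{-f})\quad\text{on }\mathbb R. \tag{22}$$

Let $U$ be an independent fair sign and let $\epsilon>0$ be small. The distribution function of $Y+\epsilon U$ is $e^{-e^{-\psi(x)}}$, where
$$\psi(x)=x-\log\big(\cosh\epsilon-\chi(e^{-x}\sinh\epsilon)\sinh\epsilon\big),\qquad\chi(y)=\frac{\log\cosh y}{y}.$$
The functions $\chi$, $y\chi'$ and $y^2\chi''$ are all $O(\min(y,1))$. Therefore, uniformly in $x$,
$$\psi(x)=x+O(\epsilon),\qquad\psi'(x)=1+O(\epsilon),\qquad\psi''(x)=O(\epsilon\min(1,e^{-x})).$$

With the derivatives of $f$ evaluated at $f^{-1}(\psi(x))$,
$$(f^{-1}\circ\psi)''=\frac{(\psi')^2}{f'}\Big(\frac{\psi''}{(\psi')^2}-\frac{f''}{(f')^2}\Big).$$
By (22), this is negative for small $\epsilon$. Hence $g=\psi^{-1}\circ f$ is increasing and convex, $g'(-\infty)=0$, and $g(N)\overset d=Y+\epsilon U$.

Since $\operatorname{Var}g(N)=\operatorname{Var}f(N)+\epsilon^2$, the function $f-g$ is not constant. But $U$ is symmetric, so $f(N_1)-g(N_2)$ and $g(N_1)-f(N_2)$ both have the law of $Y-Y'+\epsilon U$, where $Y'$ is an independent copy of $Y$. ∎
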